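# Pseudo H-type Lie algebras over arbitrary fields and the commensurability classes of their lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furutani and Markina classified the real pseudo H-type Lie algebras. We classify these algebras, together with all their twisted forms, over every field of characteristic different from 2. The invariants are a quadratic form up to similarity, an algebra with involution, and an explicit norm class that occurs only when the centre has dimension 2 mod 4. Over ℚ this determines all rational structures on every pseudo H-type Lie algebra, and hence all lattices in the corresponding groups up to commensurability. We also determine exactly which of these groups contain non-commensurable lattices with isomorphic profinite completions.

## 1. Introduction

Let $U\neq0$ be a module over $\mathrm{Cl}_{r,s}$, so that $J_z^2=-\langle z,z\rangle$ for $z\in\mathbb R^{r,s}$. Suppose $U$ has a nondegenerate symmetric form for which every $J_z$ is skew. The *pseudo H-type algebra* $\mathcal N_{r,s}(U)=U\oplus\mathbb R^{r,s}$ has bracket defined by $\langle z,[x,y]\rangle=\langle J_zx,y\rangle$ [Ka, Ci]. The same definition works for a nondegenerate quadratic space over any field of characteristic $\ne2$.

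### 1.1. Previous results

Furutani and Markina classified the real algebras $\mathcal N_{r,s}(U)$, for minimal $U$ in [FM1] and for arbitrary $U$ in [FM2]. Markina treated their complexifications [Ma].

Rational structures exist by [CD, FM0]. The special class of invariant orthonormal integral structures is classified in [FM3] for minimal modules and $r+s\le16$. That paper describes itself as a first step towards classifying all rational structures, and leaves the problem open.

Some small cases are known by other methods. They include the Heisenberg algebras, the six-dimensional algebras [La, MR], and algebras with four generators [St]. For quaternion algebras and quaternionic Heisenberg lattices, see [Mc].

### 1.2. Classification over an arbitrary field

Let $k$ be a field of characteristic $\ne2$. Let $\mathfrak n$ be a finite-dimensional Lie algebra over $k$ with centre $Z=[\mathfrak n,\mathfrak n]\ne0$. Put
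$$V=\mathfrak n/Z,\qquad W=Z^*,\qquad n=\dim Z,\qquad \omega_w(x,y)=w([x,y]).$$
We also regard $\omega_w$ as the map $V\to V^*$, $x\mapsto\omega_w(x,\cdot)$.

**Definition.** The algebra $\mathfrak n$ is *of Clifford type* if two conditions hold.

- There are a nondegenerate quadratic form $q$ on $W$ and a linear map $\eta:W\to\operatorname{Hom}(V^*,V)$ with
$$\eta_w\omega_w=q(w)\,\mathrm{id}_V\qquad(w\in W).\tag{1}$$
- $V$ is free over the centre $K$ of the even Clifford algebra $C_0(q)$, which acts by $ww'\mapsto\eta_w\omega_{w'}$.

By Lemma 2.1, $q$ is unique up to a scalar, and every algebra that becomes pseudo H-type over an extension field is of Clifford type.

For odd $n$ we have $K=k$. For even $n$ we have $K=k[x]/(x^2-d)$ with $d=(-1)^{n/2}\det q$, and we write $N:K\to k$ for the norm. Freeness is automatic unless $K=k\times k$. In that case, a central simple $K$-algebra of degree $m$ means a product of two central simple $k$-algebras of degree $m$.

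The *adjoint algebra* of $\mathfrak n$ is
$$B=\{f\in\operatorname{End}_kV:\ \text{there is }\tau(f)\text{ with }[fx,y]=[x,\tau(f)y]\text{ for all }x,y\}.$$
It carries the involution $\tau$. The *datum* of $\mathfrak n$ consists of the similarity class of $q$ and the $k$-isomorphism class of $(B,\tau)$. These isomorphisms need not be $K$-linear.

A *$q$-pair* is a central simple $K$-algebra Brauer equivalent to $C_0(q)$, with a $k$-linear involution of the following type.

| $n \bmod 8$ | 1, 2, 3 | 0, 4 | 5, 6, 7 |
|---|---|---|---|
| type | symplectic | unitary | orthogonal |

Let $G(q)=\{\lambda\in k^\times:\lambda q\cong q\}$. For $n\equiv2\pmod4$, define $\theta:\operatorname{Aut}_k(B,\tau)\to k^\times/k^{\times2}$ as follows.

- If $\varphi$ is $K$-linear, write $\varphi=\operatorname{Int}(g)$ and put $\theta(\varphi)=N(\tau(g)g)$.
- Otherwise, write $\varphi^2=\operatorname{Int}(g)$ with $\varphi(g)=g$, and put $\theta(\varphi)=\tau(g)g$.

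We show in §3 that $\theta$ is a well-defined homomorphism.

**Theorem A.** *Let $\mathfrak n$ be of Clifford type over $k$.*

1. *The pair $(B,\tau)$ is a $q$-pair, and $\dim V=2^{\lfloor n/2\rfloor}\deg B$. Every nondegenerate $q$ and every $q$-pair occur in this way.*
2. *If $n\not\equiv2\pmod4$, the datum determines $\mathfrak n$ up to isomorphism.*
3. *Let $n\equiv2\pmod 4$. For $z\in K^\times$, let $\mathfrak n^z$ be $V\oplus Z$ with bracket $[zx,y]$. The algebras with the same datum as $\mathfrak n$ are exactly the $\mathfrak n^z$. The map $\mathfrak n^z\mapsto N(z)$ is a bijection from their isomorphism classes onto*
$$F=N(K^\times)\big/\big(G(q)\cdot\operatorname{im}\theta\big).$$

For $k=\mathbb R$ this gives the isomorphism criterion for the algebras of [FM1, FM2] in closed form (Corollary 4.2).

### 1.3. Rational structures and lattices

Fix $\mathfrak g=\mathcal N_{r,s}(U)$, and let $\mathcal G$ be its simply connected group. If $r\equiv3\pmod4$, let $\alpha(U)$ be the absolute value of the signature of the symmetric form $\langle J_{z_1}\cdots J_{z_r}x,y\rangle$, where $z_1,\dots,z_r$ are positive orthonormal vectors. Otherwise let $\alpha(U)=0$. Put
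$$n=r+s,\qquad m=\dim U/2^{\lfloor n/2\rfloor},\qquad t=\alpha(U)/2^{\lfloor n/2\rfloor}.$$

A *rational form* of $\mathfrak g$ is a Lie algebra $\mathfrak n$ over $\mathbb Q$ with $\mathfrak n\otimes\mathbb R\cong\mathfrak g$, taken up to isomorphism. By Mal'cev's theory [Ra, Ch. II], rational forms correspond bijectively to abstract commensurability classes of lattices in $\mathcal G$.

Call a datum over $\mathbb Q$ *admissible* if $q$ can be chosen of signature $(r,s)$, $\deg B=m$, and all real signatures of $\tau$ (see §4) equal $t$. One case is exceptional:
$$n\equiv6\ (\mathrm{mod}\ 8),\qquad r\equiv s\equiv1\ (\mathrm{mod}\ 4),\qquad m\equiv2\ (\mathrm{mod}\ 4).\tag{E}$$

**Theorem B.**

1. *Outside case (E), the rational forms of $\mathfrak g$ correspond bijectively to admissible data. In case (E), each admissible datum corresponds to exactly two rational forms, except in the following situations, where it corresponds to one:*
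   - *$K=\mathbb Q\times\mathbb Q$ and a factor of $(B,\tau)$ has an improper similitude;*
   - *$K$ is a field and the square of some automorphism of $(B,\tau)$ is induced by an improper similitude.*
2. *Fix a rational quadratic form $q$ of signature $(r,s)$. Admissible $q$-pairs exist if and only if $m$ is even or $C_0(q)$ is split over $K$. When they exist, they are classified as follows.*
   - *For $n\equiv1,2,3\pmod8$, the number $m$ is even and there is exactly one pair.*
   - *For $n\equiv0,4\pmod8$, there is exactly one pair if $m$ is odd. If $m$ is even, the pairs are classified by their determinant and form a torsor under $\mathbb Q_{>0}/(\mathbb Q_{>0}\cap N(K^\times))$.*
   - *For $n\equiv5,6,7\pmod8$, two pairs are isomorphic if and only if their Clifford algebras are isomorphic by a $\mathbb Q$-isomorphism preserving $K$.*
3. *The algebra $\mathfrak g$ has exactly one rational form if $n=1$, or if $n$ is odd and $m=1$. Otherwise it has infinitely many.*

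For example, if $n\equiv1,2,3\pmod8$, the commensurability classes of lattices are the similarity classes of rational quadratic forms of signature $(r,s)$, for every module $U$.

**Theorem C.** *The group $\mathcal G$ contains two non-commensurable lattices with isomorphic profinite completions if and only if one of the following holds:*

- *(a) $n\equiv5,7\pmod8$, $m$ is even, and $m\ge4$;*
- *(b) $n\equiv6\pmod8$ and $m\ge3$;*
- *(c) $n\equiv6\pmod8$, $m=2$, and $r\equiv s\equiv1\pmod4$.*

*In cases (a) and (b) there are arbitrarily large finite families of pairwise non-commensurable lattices with the same profinite completion.*

To our knowledge, Theorems B and C are new even for Kaplan's H-type groups ($s=0$). The smallest groups occurring in Theorem C have dimension 21.

The passage from Clifford modules to hermitian forms follows the theory of compositions of quadratic forms [Sh]. The adjoint algebra is a standard invariant of bilinear maps; see [Wi]. Lemma 3.1 is a version of the extended Clifford group of [KMRT, §13]. We follow [KMRT] for terminology on involutions.

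## 2. Algebras of Clifford type as modules

**Lemma 2.1.** *Suppose (1) holds with $q$ nondegenerate. Then $\omega_w\eta_w=q(w)\,\mathrm{id}$, and every solution $(\eta',q')$ of (1), with $q'$ any quadratic form, is a scalar multiple of $(\eta,q)$.*

*For a field extension $E/k$, the algebra $\mathfrak n$ is of Clifford type if and only if $\mathfrak n\otimes E$ is. Pseudo H-type algebras are of Clifford type.*

*Proof.* By polarization, (1) is a polynomial identity, so we may work over $\bar k$. It shows that $\omega_w$ is invertible for generic $w$. This gives the first assertion, and shows that $q'$ determines $\eta'$. In particular the case $n=1$ is clear.

The nonconstant polynomial $\det\omega_w$ divides a power of $q$. If $n\ge3$, then $q$ is irreducible, so $q\mid\det\omega$.

If $n=2$, write $q=xy$ and suppose, for instance, that $y\nmid\det\omega$. Then $\omega_{(1,0)}$ is invertible, so $\eta_{(1,0)}=0$. The coefficient of $xy$ in (1) shows that $\eta_{(0,1)}$ is invertible. Hence $\omega_{(0,1)}=0$, contradicting $Z=[\mathfrak n,\mathfrak n]$.

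Thus for $n\ge2$ the squarefree polynomial $q$ divides $\det\omega$, which divides a power of $q'$. So $q'$ is a multiple of $q$.

The operator on $V\oplus V^*$ with off-diagonal entries $\omega_w,\eta_w$ has square $q(w)$. This justifies the action of $C_0(q)$ in the definition.

Equation (1) is a homogeneous linear system in $(\eta,q)$, so its solution space commutes with field extension. If over $E$ it is a line spanned by a solution with $q$ nondegenerate, the same holds over $k$. Freeness over $K$ is also unaffected by field extension.

For a pseudo H-type algebra, identify $W$ with $Z$ by the scalar product, and put $\Phi x=\langle x,\cdot\rangle$. Then $\omega_w=\Phi J_w$, and $\eta_w=-J_w\Phi^{-1}$ satisfies (1). For even $n$, the algebra $K$ is generated by the product of an orthogonal basis. This product anticommutes with an invertible $J_w$. So when $K$ splits, its two eigenspaces have equal dimension, and $V$ is free. ∎

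Fix a nondegenerate $(W,q)$. After scaling $q$, choose $e\in W$ with $q(e)=1$. Let $A$ be the Clifford algebra generated by $e^\perp$ with relations $u^2=-q(u)$. The map $u\mapsto eu$ identifies $A$ with $C_0(q)$.

Embed $W=ke\oplus e^\perp$ in $A$ by $e\mapsto1$. Let $\sigma$ be the involution of $A$ that fixes $W$ pointwise. Let $a\mapsto\bar a$ be the automorphism of $A$ that equals $-1$ on $e^\perp$. These two maps commute, and
$$q(w)=w\bar w\qquad(w\in W).$$

For even $n$ we have $K=k[\varepsilon]$, where $\varepsilon$ is the product of an orthogonal basis of $e^\perp$. Here $\bar\varepsilon=-\varepsilon$ and $\sigma(\varepsilon)=(-1)^{n/2-1}\varepsilon$. Let $K_0$ be the $\sigma$-fixed part of $K$. Then $K_0=K$ if $n\equiv2\pmod4$, and $K_0=k$ otherwise.

A *symplectic module* $X=(V,b)$ is a nonzero $A$-module $V$, free over $K$, with a nondegenerate alternating $k$-bilinear form $b$ such that
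$$b(ax,y)=b(x,\sigma(a)y).$$
It defines a Lie algebra $\mathfrak n(X)=V\oplus W^*$ by
$$\omega_w(x,y)=b(wx,y).\tag{2}$$
Since $V$ is faithful, $w\mapsto\omega_w$ is injective. Equation (1) holds with $\eta_w=\bar w\,\omega_e^{-1}$. So $\mathfrak n(X)$ is of Clifford type.

Conversely, suppose $\omega$ comes from an algebra of Clifford type with form $q$. Put $b=\omega_e$, and let $u\in e^\perp$ act by $\omega_e^{-1}\omega_u$. Polarizing (1) gives $\omega_e^{-1}\omega_u=-\eta_u\omega_e$. Hence this operator has square $-\eta_u\omega_u=-q(u)$. It is self-adjoint for $b$ because $\omega_u$ is alternating. We obtain a symplectic module satisfying (2).

An isomorphism of symplectic modules is therefore the same as a linear bijection preserving every $\omega_w$.

We use two operations on symplectic modules.

- For $z\in K_0^\times$, let $zX=(V,b(z\,\cdot,\cdot))$.
- Let $\bar X$ be $(V,b)$ with $a\in A$ acting as $\bar a$.

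They satisfy $\overline{zX}=\bar z\bar X$.

**Lemma 2.2.**

1. *The adjoint algebra of $\mathfrak n(X)$ is $\operatorname{End}_AV$, with the involution adjoint to $b$. It is a $q$-pair, and every $q$-pair arises in this way.*
2. *The $K$-linear isomorphisms from the pair of $X$ to the pair of $X'$ are exactly those induced by isomorphisms $zX\to X'$ with $z\in K_0^\times$.*

*Proof.* (1) Taking $w=e$ in the definition of $B$ shows that $\tau(f)$ must be the $b$-adjoint of $f$. The remaining conditions say that $f$ commutes with $W$.

By the double centralizer theorem, $A\otimes_KB=\operatorname{End}_KV$. Since $A$ is a tensor product of quaternion $k$-algebras and $K$, its Brauer class has order at most 2. So $B$ is Brauer equivalent to $A$. Also
$$\dim V=\dim K\cdot\deg A\cdot\deg B=2^{\lfloor n/2\rfloor}\deg B.$$

Define $h:V\times V\to K$ by $\operatorname{Tr}_{K/k}(z\,h(x,y))=b(x,zy)$ for all $z\in K$. Then $\sigma\otimes\tau$ is adjoint to $h$. If $n\equiv0\pmod4$, then $h$ is skew-hermitian and $\tau$ is unitary. Otherwise $h$ is alternating, so $\sigma$ and $\tau$ have opposite types [KMRT, 2.23].

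On a Clifford monomial of degree $j$, the involution $\sigma$ acts by $(-1)^{j(j-1)/2}$. Hence
$$\dim\operatorname{Sym}(\sigma)-\dim\operatorname{Skew}(\sigma)=\sum_j(-1)^{j(j-1)/2}\binom{n-1}{j}=2^{n/2}\sin\frac{n\pi}{4}.$$
So $\sigma$ is orthogonal for $n\equiv1,2,3$ and symplectic for $n\equiv5,6,7\pmod8$. When $K$ splits, the two factors have the same type because the bar map exchanges them. This proves that $(B,\tau)$ is a $q$-pair.

Conversely, given a $q$-pair, write $A\otimes_KB=\operatorname{End}_KV$. The involution $\sigma\otimes\tau$ is symplectic or unitary. It is therefore adjoint to an alternating or a skew-hermitian form $h$, respectively [KMRT, 2.14, 4.2]. Take $b=\operatorname{Tr}_{K/k}h$.

(2) Scaling $b$ by $z$ does not change $\tau$, which gives one direction.

Conversely, a $K$-linear isomorphism of pairs makes $V'$ a module over $A\otimes_KB=\operatorname{End}_KV$ of the same rank as $V$. Choose a module isomorphism $f:V\to V'$. The forms $b$ and $f^*b'$ induce the same involution on $\operatorname{End}_KV$. Hence $f^*b'=b(z\,\cdot,\cdot)$ for some $z\in K^\times$. Since both forms are alternating, $\sigma(z)=z$. ∎

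The modules $X$ and $\bar X$ have the same pair, with conjugate $K$-structures. So part (2), applied to $\overline{X'}$, also describes the isomorphisms that are not $K$-linear.

## 3. Proof of Theorem A

Put
$$S=\begin{cases}k^\times,&n\not\equiv2\pmod4,\\ \{z\in K^\times:N(z)\in G(q)\},&n\equiv2\pmod4.\end{cases}$$
Write $\mu(g)$ for the multiplier of a similitude $g$ of $q$. For even $n$, call $g$ *proper* if $\det g=\mu(g)^{n/2}$. For odd $n$, call every similitude proper.

**Lemma 3.1.** *Every proper similitude has the form*
$$g(w)=z\,\sigma(c)\,w\,c,\qquad c\in A^\times,\ z\in S,\tag{3}$$
*and every $z\in S$ occurs. If $n\equiv2\pmod4$, then $G(q)=N(S)$.*

*Proof.* The reflection in an anisotropic vector $a\in W$ is $w\mapsto-a\bar wa/q(a)$. A product of two reflections is therefore
$$w\mapsto \frac{a\,\overline{a'}\;w\;\overline{a'}\,a}{q(a)q(a')}.$$
By the Cartan–Dieudonné theorem, any nonzero scalar multiple of an element of $\mathrm{SO}(q)$ has the form $w\mapsto\lambda\,\sigma(c_1)wc_1$. Here $\lambda$ is a scalar and $c_1$ is a product of anisotropic vectors. For odd $n$ every similitude is such a multiple, which proves (3) in that case.

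Let $n$ be even. A proper similitude $g$ has this form over $\bar k$, and then
$$g(1)^{-1}g(w)=c_1^{-1}wc_1.$$
So conjugation by $c_1$ preserves $A$ and fixes $K$. By Skolem–Noether, $c_1=yc$ with $c\in A^\times$ and $y\in(K\otimes\bar k)^\times$. Thus $g(w)=z\sigma(c)wc$ with $z=\lambda\sigma(y)y$. Since $z=\sigma(c)^{-1}g(1)c^{-1}$ lies in $A$, we have $z\in K_0^\times$.

If $n\not\equiv2\pmod4$, this finishes the proof, because scalar similitudes realize all of $k^\times$.

Let $n\equiv2\pmod4$, and write $a^*=\overline{\sigma(a)}$. Both $c_1c_1^*$ and $yy^*=y\bar y$ are scalars. Hence $\nu=cc^*$ lies in $k^\times$, and
$$\mu(g)=g(1)\overline{g(1)}=N(z)\,\sigma(c)\,cc^*\,\bar c=N(z)\nu^2.$$
So $z\in S$. Composing with a reflection if necessary shows that every element of $G(q)$ is the multiplier of a proper similitude. Thus $G(q)=N(S)$.

Finally, let $z'\in S$. Choose $g$ as in (3) with $\mu(g)=N(z')$. Then $N(z')=N(z\nu)$. By Hilbert's Theorem 90, $z'=z\nu v^2/N(v)$ for some $v\in K^\times$. The proper similitude $(\nu/N(v))g$ equals $w\mapsto z'\sigma(c/v)\,w\,(c/v)$. ∎

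**Proposition 3.2.** *We have $\mathfrak n(X)\cong\mathfrak n(X')$ if and only if $X'\cong zX$ or $X'\cong z\bar X$ for some $z\in S$.*

*Proof.* The Lie algebras are isomorphic if and only if there are linear bijections $f:V'\to V$ and $g:W\to W$ with
$$\omega'_w(x,y)=\omega_{g(w)}(fx,fy).$$
By Lemma 2.1, $g$ must be a similitude. The condition then says that $X'\cong X^g$, where $X^g$ is the symplectic module attached to $w\mapsto\omega_{g(w)}$.

If $g$ is as in (3), then $\omega_{g(w)}(x,y)=b(zw\,cx,cy)$. So $x\mapsto cx$ is an isomorphism $X^g\to zX$.

If $g$ is the bar map, then $X^g=\bar X$. For even $n$ the bar map is improper, so every improper similitude is its composite with a proper one. Lemma 3.1 completes the proof. ∎

Part (1) of Theorem A is Lemma 2.2(1).

Suppose two algebras have the same datum. Write them as $\mathfrak n(X)$ and $\mathfrak n(X')$ for the same $(W,q,e)$. By Lemma 2.2(2), $X'$ or $\overline{X'}$ is isomorphic to $zX$ for some $z\in K_0^\times$. In either case $\mathfrak n(X')\cong\mathfrak n(zX)$. If $n\not\equiv2\pmod4$, then $K_0^\times=S$, which proves part (2).

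Now let $n\equiv2\pmod4$, so that $\mathfrak n(zX)=\mathfrak n^z$. Let $\Sigma$ be the group of $k$-linear bijections $f$ of $V$ with the following two properties:

- $f$ is $A$-linear, or $f(ax)=\bar af(x)$ for all $a\in A$;
- $b(fx,fx')=b(y_fx,x')$ for some $y_f\in K^\times$.

These are the isomorphisms $y_fX\to X$ and $y_fX\to\bar X$. The map $f\mapsto N(y_f)$ is a homomorphism. Let $H$ be its image.

By Proposition 3.2, $\mathfrak n^{z'}\cong\mathfrak n^z$ if and only if, for some $\zeta\in S$, either $z'=\zeta zy_f$ with $f$ linear, or $z'=\zeta\bar zy_f$ with $f$ semilinear. Since $S=N^{-1}(G(q))$, this is equivalent to
$$N(z'/z)\in G(q)H.$$

By Lemma 2.2(2), the map $f\mapsto\varphi=\operatorname{Int}(f)$ sends $\Sigma$ onto $\operatorname{Aut}_k(B,\tau)$.

If $f$ is linear, then $f\in B$ and $y_f=\tau(f)f$. Multiplying $f$ by an element of $K^\times$ changes $N(y_f)$ by a square.

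If $f$ is semilinear, then $g=f^2$ lies in $B$ and satisfies
$$\varphi^2=\operatorname{Int}(g),\qquad\varphi(g)=g,\qquad\tau(g)g=y_f\bar y_f=N(y_f).$$
The first two conditions determine $g$ up to $k^\times$.

In both cases $\theta(\varphi)=N(y_f)$ modulo squares. So $\theta$ is a well-defined homomorphism, and $G(q)H=G(q)\operatorname{im}\theta$. This proves part (3). ∎

## 4. The real case

Suppose an involution is adjoint to a real symmetric, complex hermitian or quaternionic hermitian form of signature $(p,p')$. Its *signature* is then $|p-p'|$. In all other cases we set the signature to 0. A product of two real algebras with involution has one signature for each factor.

Real involutions of a given type on a given algebra are classified by their signatures. Signatures are multiplicative under tensor products, since their squares are the signatures of the forms $\operatorname{Trd}(\tau(x)x)$ [KMRT, §11].

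Let $\mathfrak n$ be real of Clifford type, with $q$ of signature $(r,s)$. If $r\equiv3\pmod4$, choose positive orthonormal vectors $e_1,\dots,e_r$. Let $\alpha$ be the absolute value of the signature of
$$\omega_{e_1}\omega_{e_2}^{-1}\omega_{e_3}\cdots\omega_{e_{r-1}}^{-1}\omega_{e_r}:V\to V^*.\tag{4}$$
We check below that this form is symmetric. If $r\not\equiv3\pmod4$, put $\alpha=0$. Define $\alpha'$ in the same way using $-q$.

The space of such frames has two components, exchanged by $e_1\mapsto-e_1$. Since (4) is always nondegenerate, $\alpha$ does not depend on the frame.

**Proposition 4.1.** *The number $\dim V$ and the unordered pair $\{(r,\alpha),(s,\alpha')\}$ form a complete invariant of real algebras of Clifford type.*

*Proof.* **Neither $r$ nor $s$ is 3 mod 4.** Recall that $C_0(q)$ is a matrix algebra over $\mathbb R$, $\mathbb C$, $\mathbb H$, $\mathbb R^2$, $\mathbb H^2$ for $r-s\equiv\pm1,\pm2,\pm3,0,4\pmod8$, respectively.

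If $r$ and $s$ are even, then either $\tau$ exchanges two factors, or $K=\mathbb C$ and $\tau$ is $\mathbb C$-linear. The pair is determined by its degree. In the second case $F=1$, since $N(K^\times)$ consists of squares.

Otherwise we may assume $r\equiv1\pmod4$. Then $n\not\equiv0\pmod4$ and $r-s\equiv2-n\pmod8$. So each factor of $\tau$ is adjoint to a real alternating form if $n\equiv1,2,3\pmod 8$, and to a quaternionic skew-hermitian form if $n\equiv5,6,7\pmod 8$. Such forms are determined by their rank. In particular they have similitudes of multiplier $-1$, so $F=1$ when $n\equiv2\pmod4$.

In these cases Theorem A shows that $\dim V$ and $\{r,s\}$ determine $\mathfrak n$.

**One of $r,s$ is 3 mod 4.** We may assume $r\equiv3\pmod4$. Take an orthonormal basis $e=e_1,\dots,e_n$ with the positive vectors first. Put $\xi=e_2\cdots e_r\in A$.

Since $\sigma(\xi)=-\xi$, the form $\beta(x,y)=b(\xi x,y)$ is symmetric. It equals (4) up to sign. Its adjoint involution is $\sigma'\otimes\tau$, where $\sigma'(a)=\sigma(\xi a\xi^{-1})$.

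We have $\sigma'(e_i)=e_i^{-1}$ for every $i$, so $\sigma'$ is a positive involution. Since $\beta$ is symmetric, $\tau$ has the same type as $\sigma'$.

If $s\not\equiv3\pmod4$, then $n\not\equiv2\pmod4$, and multiplicativity gives
$$\alpha=2^{\lfloor n/2\rfloor}\operatorname{sign}\tau.\tag{5}$$
Theorem A(2) finishes this case.

If $s\equiv3\pmod4$, then $\varepsilon=e_2\cdots e_n$ has square 1. Let $a_\pm$ be the signed signatures of $\beta$ on the two eigenspaces of $\varepsilon$. The form (4) for $-q$ is $\pm\beta(\varepsilon\,\cdot,\cdot)$. Hence
$$|a_\pm|=2^{n/2-1}\operatorname{sign}\tau_\pm,\qquad\alpha=|a_++a_-|,\qquad\alpha'=|a_+-a_-|.\tag{6}$$
So the stated invariants determine the datum.

By Theorem A(3), an algebra with this datum is isomorphic to $\mathfrak n$ or to $\mathfrak n^\varepsilon$. Passing to $\mathfrak n^\varepsilon$ exchanges $\alpha$ and $\alpha'$. If the invariants are unchanged, then $r=s$ or $a_+a_-=0$. In the first case $-1\in G(q)$. In the second, one factor has signature 0 and hence a similitude of multiplier $-1$, so $-1\in\operatorname{im}\theta$. In both cases $\mathfrak n^\varepsilon\cong\mathfrak n$. ∎

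For $\mathcal N_{r,s}(U)$ we have $\alpha=\alpha(U)$ and $\alpha'=0$. To see the latter, suppose $s\equiv3\pmod4$. Then $P=J_{z_{r+1}}\cdots J_{z_n}$ is an anti-isometry of the form $\langle Px,y\rangle$, which therefore has signature 0.

**Corollary 4.2** (cf. [FM1, FM2]). *We have $\mathcal N_{r,s}(U)\cong\mathcal N_{r',s'}(U')$ if and only if $\dim U=\dim U'$ and either*

- *$(r',s')=(r,s)$ and $\alpha(U)=\alpha(U')$, or*
- *$(r',s')=(s,r)$ and $\alpha(U)=\alpha(U')=0$.*

By (5) and (6), all signatures of the pair of $\mathfrak g=\mathcal N_{r,s}(U)$ equal $t$. Thus **a rational datum is admissible exactly when it becomes the datum of $\mathfrak g$ over $\mathbb R$.**

## 5. Proof of Theorem B

### 5.1. Arithmetic results used

**(F1)** Quadratic forms over a number field are classified by dimension, determinant, Hasse invariants and signatures. Over a $p$-adic field the first three suffice. In dimension at least 3, the finite Hasse invariants can be changed at any even finite set of places while all other invariants stay fixed [OM, §§63, 66, 72]. Forms that are similar at every place are similar [On].

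**(F2)** Hermitian forms over a quaternion algebra over a number field, with its canonical involution, are classified by their rank and their signatures at the ramified real places [Sc, Ch. 10, §1].

**(F3)** (Landherr; [Sc, Ch. 10, §6].) Let $\tau_0$ be a unitary involution on a central simple algebra over a quadratic field $K$. Up to congruence, the $\tau_0$-symmetric units $u$ are classified by the determinant $\operatorname{Nrd}(u)\in\mathbb Q^\times/N(K^\times)$ and, for imaginary $K$, the signed signature. The only relation is that, for imaginary $K$, the signature fixes the sign of the determinant.

**(F4)** (Lewis–Tignol [LT].) Orthogonal involutions on a central simple algebra over a number field are classified by their Clifford algebras and signatures. In odd degree, the Clifford algebra means the even Clifford algebra of an underlying quadratic form.

**(F5)** For a connected linear algebraic group $\mathbf H$ over $\mathbb Q$, the group $\mathbf H(\mathbb Q)$ is dense in $\mathbf H(\mathbb R)$ [PR, Theorem 7.7].

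For even $n$, scaling $q$ by $\lambda$ multiplies its Hasse invariants by the Hilbert symbols $(\lambda,d)$. So (F1) gives
$$G(q\otimes\mathbb Q_p)=N\big((K\otimes\mathbb Q_p)^\times\big),\qquad G(q)=\{\lambda\in N(K^\times):\lambda>0\text{ or }r=s\}.\tag{7}$$

Over $\mathbb Q$, the algebra $A$ is Brauer equivalent to $D\otimes K$ for a rational quaternion algebra $D$, possibly split.

### 5.2. Part (1)

By Lemma 2.1, every rational form of $\mathfrak g$ is of Clifford type. Its datum is admissible by §4. If $n\not\equiv2\pmod4$, the assertion follows from Theorem A applied over $\mathbb Q$ and over $\mathbb R$.

Let $n\equiv2\pmod4$, and fix an admissible datum. Let $F_{\mathbb Q}$ and $F_{\mathbb R}$ be the groups of Theorem A(3). The rational forms of $\mathfrak g$ with this datum make up one fibre of the map $F_{\mathbb Q}\to F_{\mathbb R}$. This map is onto because $K$ is dense in $K\otimes\mathbb R$.

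By (7), $|F_{\mathbb Q}|\le2$, and $F_{\mathbb Q}=1$ if $K$ is imaginary or $r=s$. It remains to treat the case where $r,s$ are odd and $r\ne s$.

If $t\ne0$, then $|F_{\mathbb R}|=2$ by the proof of Proposition 4.1. The fibre is then a single point.

If $t=0$, then $F_{\mathbb R}=1$. The fibre has one point if $\theta$ takes a negative value, and two points otherwise.

Suppose $t=0$ and (E) fails. By §4, each real factor of $\tau$ is adjoint to a hermitian form of signature 0, an alternating form, or a quaternionic skew-hermitian form of even rank. All of these are hyperbolic. So $B\otimes\mathbb R$ contains an idempotent $\pi$ with $\tau(\pi)=1-\pi$.

For $y\in(K\otimes\mathbb R)^\times$, the element $\pi+y(1-\pi)$ is a similitude with multiplier $y$. These elements form a torus, so they lie in the identity component of the algebraic $\mathbb Q$-group of similitudes of $(B,\tau)$. Choose $y$ with $N(y)<0$ and apply (F5). We get a rational similitude whose multiplier has negative norm. Hence the fibre is a single point.

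Suppose (E) holds. Then $B\otimes\mathbb R=M_{m/2}(\mathbb H)^2$ with $m/2$ odd. A similitude $g$ of a simple factor of $B$, with multiplier $\mu$, satisfies $\operatorname{Nrd}(g)=\pm\mu^{m/2}$. By definition it is proper when the sign is $+$. Reduced norms over $\mathbb H$ are positive. So $\mu$ is totally positive if $g$ is proper, and totally negative if $g$ is improper.

If $K=\mathbb Q\times\mathbb Q$, it follows that $\theta$ takes a negative value exactly when some factor has an improper similitude.

If $K$ is a field, then $\theta$ is positive on $K$-linear automorphisms, and their squares are proper. For any other automorphism $\varphi$, we have $\theta(\varphi)<0$ exactly when $\varphi^2$ is induced by an improper similitude. This proves part (1).

### 5.3. Part (2)

An algebra $B$ of degree $m$ in the class of $D\otimes K$ exists if and only if $m$ is even or this class is trivial. In the symplectic case $m$ is even, because the real pair exists.

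When $B$ exists, it has an involution $\tau_0$ of the required type. All involutions of that type, over $\mathbb Q$ or over $\mathbb R$, have the form $\operatorname{Int}(u)\tau_0$ with $u$ a $\tau_0$-symmetric unit. Signatures are locally constant in $u$. Approximating a suitable real $u$ by a rational one gives an admissible pair.

*Symplectic case.* Scaling by $K^\times$ changes the signs of the signed signatures independently. Uniqueness follows from (F2).

*Unitary case.* If $K$ splits, $\tau$ is the exchange involution and the stated group is trivial. So let $K$ be a field. Two symmetric units give $K$-isomorphic pairs exactly when they are congruent up to a rational scalar.

For odd $m$, scaling by $\lambda$ multiplies the determinant by $\lambda$ modulo norms. We can match first the signatures and then the determinants. Uniqueness follows from (F3).

For even $m$, scaling preserves the determinant, and scaling by $-1$ reverses the signed signature. By (F3), the determinant classifies admissible pairs up to $K$-isomorphism. It ranges over one coset of $\mathbb Q_{>0}N(K^\times)/N(K^\times)$.

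Write $B=M_{m/2}(D)\otimes K$, and take $\tau_0$ to be the conjugate transpose tensored with the conjugation $\iota$ of $K$. The automorphism $1\otimes\iota$ commutes with $\tau_0$ and preserves $\operatorname{Nrd}(u)\in\mathbb Q$. So the determinant is also invariant under $\mathbb Q$-isomorphisms.

*Orthogonal case.* The algebra $B$ is isomorphic to its $K$-conjugate, and all signatures equal $t$. Apply (F4) to the first pair and either the second pair or its conjugate, factor by factor if $K$ splits.

### 5.4. Part (3)

For $n=1$ there is one admissible datum.

Let $n\ge2$ and let $m$ be even. Then every $q$ of signature $(r,s)$ occurs. There are infinitely many similarity classes of such forms: vary the determinant if $n$ is even, and the Hasse invariants if $n$ is odd.

Let $m$ be odd, so that the real even Clifford algebra is split.

If $n$ is odd, (F1) gives exactly one similarity class of $q$ with $C_0(q)$ split. The admissible pairs are the similarity classes of $m$-dimensional rational quadratic forms of signature $\pm t$. There is one if $m=1$, and there are infinitely many if $m\ge3$.

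If $n$ is even, take $q$ diagonal with entries $\pm1$, except for one entry $\pm p$, where $p\equiv1\pmod4$ is prime. Then $K=\mathbb Q(\sqrt{\pm p})$, and $D$ can be taken to be split or $(-1,-1)$. If $K$ is real, then $D$ is split because $A\otimes\mathbb R$ is. If $K$ is imaginary, it splits $(-1,-1)$ because 2 ramifies in $K$. So infinitely many discriminants occur. ∎

## 6. Proof of Theorem C

Call two rational Lie algebras *locally isomorphic* if they are isomorphic over every $\mathbb Q_p$. The next lemma is standard; compare [Pi].

**Lemma 6.1.** *Lattices with isomorphic profinite completions have locally isomorphic rational Lie algebras. Conversely, any finite family of locally isomorphic rational forms of $\mathfrak g$ is realized by lattices with isomorphic profinite completions.*

*Proof.* The Lie algebra of the pro-$p$ completion of a lattice is $\mathfrak n\otimes\mathbb Q_p$. This proves the first assertion.

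For the converse, fix one member $\mathfrak n$ of the family and a full $\mathbb Z$-lattice $\Lambda\subset\mathfrak n$ with $[\Lambda,\Lambda]\subset2\Lambda$. It is a group under $x+y+\frac12[x,y]$, with profinite completion $\Lambda\otimes\widehat{\mathbb Z}$. Let $\mathfrak n'$ be another member, with a lattice $\Lambda'_0$ of the same kind.

After inverting finitely many primes, the scheme $I$ of Lie isomorphisms $\Lambda\to\Lambda'_0$ is a torsor under a smooth group scheme $\mathbf H$. We may also assume that $\mathbf H^0$ has connected fibres and that $I/\mathbf H^0$ is finite.

For the remaining primes, a $\mathbb Q_p$-point of $I$ gives a $\mathbb Z_p$-point of $I/\mathbf H^0$. This lifts to $I(\mathbb Z_p)$ by Lang's theorem and Hensel's lemma.

So we can choose local isomorphisms $\varphi_p$ that carry $\Lambda\otimes\mathbb Z_p$ onto $\Lambda'_0\otimes\mathbb Z_p$ for almost all $p$. Then
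$$\Lambda'=\{x\in\mathfrak n':x\in\varphi_p(\Lambda\otimes\mathbb Z_p)\text{ for all }p\}$$
is a lattice with the same profinite completion as $\Lambda$. ∎

By (7) and Theorem A, an algebra of Clifford type over $\mathbb Q_p$ is determined by its datum. So two rational forms are locally isomorphic exactly when their data are.

### 6.1. Outside (a)–(c), local isomorphism implies isomorphism

Take two locally isomorphic rational forms of $\mathfrak g$. By (F1) we may assume they have the same $q$. Case (E) is contained in (b) and (c). So by Theorem B it suffices to show that the two pairs are isomorphic.

If $n\equiv1,2,3\pmod8$, or if $n\equiv0\pmod4$ and $m$ is odd, there is only one pair.

Let $n\equiv0\pmod4$ and let $m$ be even. The proof in §5.3 that the determinant is an invariant also works over $\mathbb Q_p$. So the ratio of the two determinants is a norm at every place. It is a global norm by Hasse's norm theorem, and the pairs are isomorphic.

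If $n\equiv5,7\pmod8$ and $m$ is odd, the pairs are adjoint to rational quadratic forms, and (F1) applies. If $n\equiv6\pmod8$ and $m=1$, there is only one pair.

There remains the case $n\equiv5,6,7\pmod8$ with $m=2$. An orthogonal involution on a quaternion algebra is determined by its discriminant [KMRT, 7.4]. Let $\delta,\delta'\in K^\times$ represent the two discriminants.

For odd $n$, the number $\delta\delta'$ is a square at every prime, hence a square.

For even $n$, at each prime $p$ one of $\delta\delta'$ and $\bar\delta\delta'$ is a square in $K\otimes\mathbb Q_p$. Let $\Gamma$ be the absolute Galois group of $K$, or of $\mathbb Q$ if $K$ splits. Let $\Gamma_1\subset\Gamma$ fix the square roots of both images of $\delta\delta'$ in $\overline{\mathbb Q}$. Define $\Gamma_2$ in the same way for $\bar\delta\delta'$.

Chebotarev's theorem, applied to primes of degree one, gives $\Gamma=\Gamma_1\cup\Gamma_2$. A group is not the union of two proper subgroups. So $\delta'$ equals $\delta$ or $\bar\delta$ modulo squares, and the pairs are $\mathbb Q$-isomorphic.

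### 6.2. Counterexamples in cases (a)–(c)

The Hasse principle for similarity of quaternionic skew-hermitian forms is known to fail [LUV]. We need a version with prescribed rank and signature, and we derive it from the following results.

**(F6)** Let $h$ be a nondegenerate skew-hermitian form over a rational quaternion division algebra ramified at $j$ places. Exactly $2^{j-2}$ isometry classes are isometric to $h$ at every place [Sc, Ch. 10, §4]. Torsors under the connected group $\mathrm{SO}(h)$ satisfy the Hasse principle [Kn].

**(F7)** Over a $p$-adic quaternion division algebra, skew-hermitian forms of any rank at least 2 can have any discriminant [Ts].

**(F8)** Let $\lambda$ be the multiplier of a similitude of an orthogonal involution of discriminant $\delta$ on an algebra $B$ of even degree. The quaternion algebra $(\delta,\lambda)$ is split if the similitude is proper. It is Brauer equivalent to $B$ if the similitude is improper [KMRT, 13.38].

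**Lemma 6.2.** *Let $D$ be a rational quaternion division algebra ramified at $j$ places, and let $\ell\ge2$. Fix a class of orthogonal involutions on $M_\ell(D)\otimes\mathbb R$. Then $M_\ell(D)$ has $2^{j-2}$ orthogonal involutions in this real class that are pairwise non-isomorphic but isomorphic at every place.*

*Proof.* Use (F7) and weak approximation in the space of skew-hermitian matrices. We obtain a form $h$ of rank $\ell$, with the required real involution, whose discriminant $\delta$ is a square at every finite ramified prime of $D$.

By (F6), it suffices to show that two similar forms $h_1$ and $h_2\cong\lambda h_1$, both isometric to $h$ at every place, are isometric.

At each place, $h_1$ has a similitude with multiplier $\lambda$. Where $D$ splits, we can make it proper by composing with a reflection. At finite ramified primes $(\delta,\lambda)$ splits, so the similitude is proper by (F8).

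Thus $(\delta,\lambda)$ splits at every finite prime. By reciprocity it also splits over $\mathbb R$. If $D$ ramifies at the real place, (F8) shows that the real similitude is proper too.

The proper similitudes with multiplier $\lambda$ therefore form an $\mathrm{SO}(h_1)$-torsor with points at every place. By (F6) it has a rational point, so $h_2\cong h_1$. ∎

**Case (a).** Choose $D$ ramified at arbitrarily many places, with $D\otimes\mathbb R$ Brauer equivalent to the even Clifford algebra of $\mathbb R^{r,s}$. By (F1) there is a $q$ of signature $(r,s)$ with $C_0(q)$ Brauer equivalent to $D$.

Lemma 6.2 with $\ell=m/2$ gives arbitrarily many distinct admissible data that are locally isomorphic. Theorem B realizes them by rational forms of $\mathfrak g$.

**Case (b), with $r\equiv s\equiv1\pmod4$.** Here $m$ is even, so $m\ge4$. Choose a definite $D$ ramified at arbitrarily many places. By (F1), choose $q$ of signature $(r,s)$ with $d=1$ and $C_0(q)$ Brauer equivalent to $D\times D$.

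Now use the pairs $(M_{m/2}(D),\tau_i)\times(M_{m/2}(D),\tau_i)$, with $\tau_i$ from Lemma 6.2.

**Case (b), remaining signatures.** Either $r,s$ are even or $r\equiv s\equiv3\pmod4$. Take $q$ diagonal with entries $\pm1$. Then $K=\mathbb Q(i)$ or $K=\mathbb Q\times\mathbb Q$, respectively, and $C_0(q)$ is split.

Let $h_0$ be a diagonal form of rank $m$ over $K$ with entries $\pm1$. If $K$ splits, choose it of signature $t$ in both factors. Choose distinct primes $p_1,\dots,p_{2j}\equiv1\pmod4$.

Let $T$ consist of one of the two places of $K$ above each $p_i$. If $K$ splits, require that $T$ contain an even number of places of each factor. There are at least $2^{2j-1}$ such sets.

Since $m\ge3$, (F1) gives a form $h_T$ whose invariants differ from those of $h_0$ only in the Hasse invariants at $T$. Above each $p_i$, the two local forms are independent of $T$ up to order. At all other primes they are independent of $T$. So the adjoint pairs are admissible and locally isomorphic.

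Above $p_i$, the form $h_T$ has Witt index $\lfloor m/2\rfloor$ exactly at the place outside $T$. The Witt index is a similarity invariant. Hence the pairs of $h_T$ and $h_{T'}$ can be $\mathbb Q$-isomorphic only if $T'$ is $T$ or its conjugate. This gives at least $2^{2j-2}$ distinct rational forms.

**Case (c).** Choose $q$ of signature $(r,s)$ with $K$ a real quadratic field. Write the class of $C_0(q)$ as $D\otimes K$. Take $(B,\tau)=(D,\tau_0)\otimes K$, with $\tau_0$ orthogonal. This datum is admissible.

By §5.2, $\theta$ is positive on $K$-linear automorphisms. It equals 1 on $1\otimes\iota$, where $\iota$ is the conjugation of $K$. Since $\theta$ is a homomorphism, all its values are positive. So the datum belongs to two distinct rational forms of $\mathfrak g$, and they are locally isomorphic.

In each case, Lemma 6.1 supplies the required lattices. ∎

## References

[Ci] P. Ciatti, *Scalar products on Clifford modules and pseudo-H-type Lie algebras*, Ann. Mat. Pura Appl. 178 (2000).

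[CD] G. Crandall, J. Dodziuk, *Integral structures on H-type Lie algebras*, J. Lie Theory 12 (2002).

[FM0] K. Furutani, I. Markina, *Existence of lattices on general H-type groups*, J. Lie Theory 24 (2014).

[FM1] K. Furutani, I. Markina, *Complete classification of H-type algebras: I*, arXiv:1512.03469.

[FM2] K. Furutani, I. Markina, *Complete classification of pseudo H-type algebras: II*, arXiv:1703.04948.

[FM3] K. Furutani, I. Markina, *Construction and classification of integral structures on pseudo H-type Lie algebras*, arXiv:2308.02806.

[Ka] A. Kaplan, *Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms*, Trans. Amer. Math. Soc. 258 (1980).

[Kn] M. Kneser, *Lectures on Galois Cohomology of Classical Groups*, Tata Institute, 1969.

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, Amer. Math. Soc., 1998.

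[La] J. Lauret, *Rational forms of nilpotent Lie algebras and Anosov diffeomorphisms*, Monatsh. Math. 155 (2008).

[LT] D. W. Lewis, J.-P. Tignol, *Classification theorems for central simple algebras with involution*, Manuscripta Math. 100 (1999).

[LUV] D. W. Lewis, T. Unger, J. Van Geel, *The Hasse principle for similarity of hermitian forms*, J. Algebra 285 (2005).

[Ma] I. Markina, *Complexifications of pseudo H-type algebras*, RIMS Kôkyûroku 2137.

[Mc] D. B. McReynolds, *Peripheral separability and cusps of arithmetic hyperbolic orbifolds*, Algebr. Geom. Topol. 4 (2004).

[MR] A. Medina, P. Revoy, *Lattices in some symplectic or affine nilpotent Lie groups*, arXiv:1208.2544.

[OM] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[On] T. Ono, *Arithmetic of orthogonal groups*, J. Math. Soc. Japan 7 (1955).

[Pi] P. F. Pickel, *Finitely generated nilpotent groups with isomorphic finite quotients*, Trans. Amer. Math. Soc. 160 (1971).

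[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Sc] W. Scharlau, *Quadratic and Hermitian Forms*, Springer, 1985.

[Sh] D. B. Shapiro, *Compositions of Quadratic Forms*, de Gruyter, 2000.

[St] M. Stroppel, *The Klein quadric and the classification of nilpotent Lie algebras of class two*, J. Lie Theory 18 (2008).

[Ts] T. Tsukamoto, *On the local theory of quaternionic anti-hermitian forms*, J. Math. Soc. Japan 13 (1961).

[Wi] J. B. Wilson, *Decomposing p-groups via Jordan algebras*, J. Algebra 322 (2009).
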